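\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathsf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ec}{\eta_{\mathrm{c}}}
\newcommand{\eb}{\bar{\eta}_{\mathrm{c}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Exact moduli for superprocess densities]{Exact modulus of continuity at a given point and multifractal spectrum for density states of super-$\alpha$-stable motion of index $1+\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\noindent\textsc{Abstract.} The behavior at a \emph{given point} of the density of an $(\alpha,1,\beta)$-superprocess is described by integral tests, for all $\alpha>1+\beta$ and whether or not the density vanishes there. The H\"older index is $\frac{1+\alpha}{1+\beta}-1$ if the density is positive, also in the critical case where this number is one. At a zero of a surviving state it is $\frac{\alpha-\beta}{\alpha(1-\beta)}$ if $\alpha<2$, and infinite if $\alpha=2$. We also find the exact uniform modulus, and we obtain the multifractal spectrum on the positivity set for all indices simultaneously, including the index one.
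\end{quotation}

\section{Introduction and statement of results}

Let $0<\alpha\le2$, $0<\beta<1$, $a\in\R$ and $b>0$. We study the \emph{$(\alpha,d,\beta)$-superprocess} $X=\{X_t:t\ge0\}$. It takes values in the set $\mathcal M_{\mathrm f}$ of finite measures on $\R^d$, and its Laplace functionals are governed by the equation
\begin{equation}
\partial_tu=\Delta_\alpha u+au-bu^{1+\beta},\qquad\Delta_\alpha:=-(-\Delta)^{\alpha/2}.
\end{equation}
At a fixed time $t>0$, the measure $X_t$ has almost surely a continuous density if and only if $d=1$ and $\alpha>1+\beta$; see Mytnik and Perkins \cite{MP03} and Fleischmann, Mytnik, and Wachtel \cite{FMW10}. We stay in this regime and write $X_t(x)$ for the continuous density. Its \emph{optimal H\"older index} $H(x)$ at $x$ is the supremum of all $\eta>0$ for which some polynomial $P$ satisfies
\[
|X_t(y)-P(y)|=O(|y-x|^\eta)\quad\text{as }y\to x.
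\]

The earlier results involve the two numbers
\begin{equation}
\ec:=\frac{\alpha}{1+\beta}-1\in(0,1),\qquad\eb:=\frac{1+\alpha}{1+\beta}-1\in(\ec,2).
\end{equation}
The first is the optimal index of \emph{local} H\"older continuity \cite{FMW10}. For a \emph{given} point $z$, Fleischmann, Mytnik, and Wachtel \cite[Theorem 1.1]{FMW11} proved that $H(z)\ge\eb\wedge1$. For $\eb<1$ they also showed that H\"older continuity of order $\eb$ fails at $z$ on $\{X_t(z)>0\}$, and their proof gives a logarithmic lower bound. (Their symbol $\eb$ stands for our $\eb\wedge1$.) They conjectured Lipschitz continuity at $z$ if $\eb>1$.

Mytnik and Wachtel \cite[Theorem 1.2]{MW15} then showed that, for each fixed $\eta\in[\ec,\eb)\setminus\{1\}$, the set $\{H=\eta\}$ has almost surely Hausdorff dimension
\begin{equation}
D(\eta):=(1+\beta)(\eta-\ec)
\end{equation}
in every open set charged by $X_t$. They conjectured that $H(z)=\eb$ on $\{X_t(z)>0\}$ also if $\eb\ge1$, and that the dimension formula holds at $\eta=1$ \cite[Remarks 1.3 and 1.4]{MW15}. In \cite{MW16} they obtained $H(z)=\eb$ for $\alpha=2$ and $\eb\ne1$, and indicated that their proofs extend to $\alpha<2$. The cases $\eb=1$ and $\eta=1$ were left open there, as was the question whether one null set serves for all $\eta$ \cite[Section 1.2]{MW16}. None of these works determines $H(z)$ on $\{X_t(z)=0\}$.

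Our \emph{aim} is to settle these questions, and to replace the indices by exact moduli. Call a non-increasing function $\phi:(0,1]\to(0,\infty)$ a \emph{gauge}, and put
\begin{equation}
\mathcal I_p(\phi):=\int_0^1\frac{\dd h}{h\,\phi(h)^p},\qquad
\beta^*:=\frac{\alpha}{1+\alpha},\qquad
\eta_0:=\frac{\alpha-\beta}{\alpha(1-\beta)}.
\end{equation}

\begin{theorem}[\textbf{Exact modulus at a given point}]\label{T1}
Let $d=1$ and $\alpha>1+\beta$. Fix $t>0$, $z\in\R$, $X_0=\mu\in\mathcal M_{\mathrm f}\setminus\{0\}$, and a gauge $\phi$.
\begin{description}
\item[(a) (Positive density)] If $\eb>1$, then $X_t$ is almost surely differentiable at $z$, and we put $P_z(x):=X_t(z)+X_t'(z)(x-z)$. If $\eb\le1$, we put $P_z(x):=X_t(z)$. Almost surely on $\{X_t(z)>0\}$,
\[
\limsup_{x\to z}\frac{|X_t(x)-P_z(x)|}{|x-z|^{\eb}\,\phi(|x-z|)}=
\begin{cases}0&\text{if }\mathcal I_{1+\beta}(\phi)<\infty,\\
\infty&\text{if }\mathcal I_{1+\beta}(\phi)=\infty.\end{cases}
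\]
In the second case the same holds for every polynomial in place of $P_z$.
\item[(b) (Vanishing density, $\alpha<2$)] Let $\alpha<2$. The event $\{X_t(z)=0,\ X_t\ne0\}$ has positive probability if and only if $\beta>\beta^*$. Almost surely on this event,
\[
\limsup_{x\to z}\frac{X_t(x)}{|x-z|^{\eta_0}\,\phi(|x-z|)}=
\begin{cases}0&\text{if }\mathcal I_{1/\eta_0}(\phi)<\infty,\\
\infty&\text{if }\mathcal I_{1/\eta_0}(\phi)=\infty.\end{cases}
\]
\item[(c) (Vanishing density, $\alpha=2$)] Let $\alpha=2$. Almost surely on $\{X_t(z)=0\}$, the density vanishes in a neighborhood of $z$.
\end{description}
\end{theorem}

Taking $\phi\equiv1$ and $\phi(h)=h^{-\varepsilon}$ gives the index in all cases.

\begin{corollary}[\textbf{H\"older index at a given point}]
In the setting of Theorem \ref{T1}, with probability one,
\[
H(z)=\begin{cases}\eb&\text{if }X_t(z)>0,\\
\eta_0&\text{if }X_t(z)=0,\ X_t\ne0\text{ and }\alpha<2,\\
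\infty&\text{otherwise.}\end{cases}
\]
On $\{X_t(z)>0\}$, the density is Lipschitz continuous at $z$ if and only if $\beta<(\alpha-1)/2$.
\end{corollary}

The test in (a) has the form of Khintchine's test for stable processes \cite{Kh38}. For $\phi(h)=\log^p(\ee/h)$, the upper limit is zero if $p>1/(1+\beta)$ and infinite otherwise.

The threshold $\beta^*$ in (b) is known. For $a=0$, Hughes \cite[Theorem 1.3]{Hu20} derived it from results of Chen, V\'eron, and Wang \cite{CVW16,CV19}. What is new in (b) is the index $\eta_0$ and the integral test. Part (c) is a probabilistic form of the uniqueness of very singular solutions (see Marcus and V\'eron \cite{MV99}), and we include a short proof for completeness.

Here is a heuristic reason for the value $\eta_0$. Through the jumps of the motion, distant mass immigrates into a neighborhood of $z$ at a rate of order one. Per unit length, about $\rho^{1-1/\beta}$ immigrant families of age of order $\rho$ are alive at time $t$, and each produces a peak of height $\rho^{1/\beta-1/\alpha}$. The oldest family within distance $\delta$ of $z$ therefore has age $\delta^{\beta/(1-\beta)}$ and height $\delta^{\eta_0}$.

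Our second result concerns all points at once.

\begin{theorem}[\textbf{Uniform modulus and multifractal spectrum}]\label{T2}
In the setting of Theorem \ref{T1}, with probability one the following holds for all open $U\subseteq\R$ with $X_t(U)>0$.
\begin{description}
\item[(a) (Uniform modulus)] We have
\[
\lim_{\delta\downarrow0}\ \sup_{\substack{x,y\in U\\0<|x-y|<\delta}}\frac{|X_t(x)-X_t(y)|}{|x-y|^{\ec}\,\phi(|x-y|)}=
\begin{cases}0&\text{if }\mathcal I_{1+\beta}(\phi)<\infty,\\
\infty&\text{if }\mathcal I_{1+\beta}(\phi)=\infty.\end{cases}
\]
\item[(b) (Spectrum)] Every $x$ with $X_t(x)>0$ satisfies $\ec\le H(x)\le\eb$. For all $\eta\in[\ec,\eb]$,
\[
\dim\{x\in U:H(x)=\eta\}=D(\eta).
\]
If $\eta<\eb$, this set has infinite $D(\eta)$-dimensional Hausdorff measure.
\end{description}
\end{theorem}

Thus indices above $\eb$ occur only at zeros of the density. We do not determine the spectrum on the zero set.

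The papers \cite{FMW10,FMW11,MW15} represent increments of $X_t$ by time-changed stable processes, and their main difficulty is to exclude cancellations between big jumps. We keep their idea that big jumps shortly before time $t$ cause the irregularities, but we work with the function-valued martingale $\EE[X_t(\cdot)\mid\mathcal F_s]$. Cancellations are then excluded by L\'evy's zero-one law at a given point, and by an anti-concentration estimate at all points. Zeros are treated with an explicit supersolution of the log-Laplace equation.

Section \ref{S2} collects the tools. Theorems \ref{T1}(a) and \ref{T2}(a) are proved in Sections \ref{S3} and \ref{S4}, Theorem \ref{T1}(b),(c) in Section \ref{S5}, and Theorem \ref{T2}(b) in Section \ref{S6}.

\section{Preparation of the proofs}\label{S2}

Put $\kappa:=1+\beta$, so that $\kappa\ec=\alpha-\kappa$ and $\kappa\eb=\alpha-\beta=\kappa\ec+1$. The time $t$ is fixed. With a time $s<t$ we always associate
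\[
\rho:=t-s\qquad\text{and}\qquad h:=\rho^{1/\alpha}.
\]
The letters $c,C$ denote positive constants which may change from place to place.

Let $p$ be the transition kernel of $\Delta_\alpha$. Put $\Psi(x):=(1+|x|^{1+\alpha})^{-1}$ and $\Psi_h(x):=h^{-1}\Psi(x/h)$. We use the standard bounds
\begin{equation}\label{ker}
|p_\rho^{(k)}|\le Ch^{-k}\Psi_h\quad(0\le k\le3),\qquad\Psi_h*\Psi_{h'}\le C\Psi_{h\vee h'},
\end{equation}
and $p_\rho\ge c\Psi_h$ if $\alpha<2$.

To remove the parameter $a$, set $Y_s:=\ee^{a(t-s)}X_s$ for $s\le t$. Then $Y_t=X_t$, and $Y$ is a critical superprocess with branching rate $b_\rho:=b\,\ee^{a\beta\rho}$ at time $s$. This rate lies between two positive constants. We write $\PP_{s,\nu}$ for the law of $Y$ started from $\nu$ at time $s$. Constants in estimates under $\PP_{s,\nu}$ do not depend on $s$ or $\nu$.

We recall the martingale description of the process \cite[Lemma 1.6 and (1.9)]{FMW10}, rewritten for $Y$. All jumps of $Y$ have the form $r\delta_y$. The point measure $N(\dd s,\dd y,\dd r)$ of these jumps has compensator
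\begin{equation}\label{comp}
\hat N(\dd s,\dd y,\dd r)=\frac{\beta\kappa}{\Gamma(1-\beta)}\,b_{t-s}\,\dd s\,Y_s(\dd y)\,r^{-1-\kappa}\dd r.
\end{equation}
Moreover, $\EE_{s,\nu}Y_v=\nu*p_{v-s}$. The smooth functions $F_s:=Y_s*p_{t-s}$ satisfy
\begin{equation}\label{green}
F_v(x)-F_s(x)=\int_{(s,v]\times\R\times\R_+}r\,p_{t-u}(x-y)\,\tilde N(\dd u,\dd y,\dd r),\qquad s\le v<t,
\end{equation}
where $\tilde N:=N-\hat N$. Finally, put
\[
\mathcal Lf:=\partial_\rho f-\Delta_\alpha f+b_\rho f^\kappa.
\]
Let $f=f_\rho(y)\ge0$ be of class $C^{1,2}$ on $(0,t]\times\R$, and let $f$ and these derivatives be bounded away from $\rho=0$. Set $\mathcal E_s:=\exp(-\la Y_s,f_{t-s}\ra)$. By It\^o's formula,
\begin{equation}\label{ito}
\mathcal E_s-\int_0^s\mathcal E_u\,\la Y_u,(\mathcal Lf)_{t-u}\ra\,\dd u,\quad s<t,\quad\text{is a martingale.}
\end{equation}

For $0<h\le t^{1/\alpha}$ and an interval $I\subseteq\R$ define
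\begin{align*}
\Xi(h,I)&:=\sup\bigl\{h^k|F_v^{(k)}(x)-F_{t-h^\alpha}^{(k)}(x)|:\ 0\le k\le2,\ x\in I,\ (h/2)^\alpha\le t-v\le h^\alpha\bigr\},\\
\Theta(h,I)&:=\sum_{i\ge0}\Xi(2^{-i}h,I).
\end{align*}

\begin{lemma}[\textbf{Weak-type estimates}]\label{Lweak}
Let $s<t$, $\nu\in\mathcal M_{\mathrm f}$, $x\in\R$ and $\lambda>0$. Then
\begin{equation}\label{point}
\PP_{s,\nu}\Bigl(\sup_{s\le v<t}|F_v(x)-F_s(x)|\ge\lambda\Bigr)\le C\,(h^{\eb}/\lambda)^\kappa F_s(x).
\end{equation}
For every interval $I$ and $0<h'\le h\wedge|I|$,
\begin{equation}\label{max}
\PP_{s,\nu}\bigl(\Theta(h',I)\ge\lambda\bigr)\le C\,\bigl((h')^{\ec}/\lambda\bigr)^\kappa\int_I\nu*\Psi_h(x)\,\dd x.
\end{equation}
Almost surely, $F_v\to X_t$ uniformly on $\R$ as $v\uparrow t$. With $F_t:=X_t$, the process $F_v(x)$, $s\le v\le t$, is a martingale.
\end{lemma}

\begin{proof}
Let $g(u,y)$ be a deterministic function with values in a separable Hilbert space, and suppose that $\Sigma:=\EE_{s,\nu}\int_s^t\la Y_u,\|g(u,\cdot)\|^\kappa\ra\,\dd u$ is finite. By \eqref{comp},
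\[
\EE_{s,\nu}\int_{\{r\|g\|\le\lambda\}}r^2\|g\|^2\,\dd\hat N\le C\lambda^{2-\kappa}\Sigma,\qquad
\EE_{s,\nu}\int_{\{r\|g\|>\lambda\}}r\|g\|\,\dd\hat N\le C\lambda^{1-\kappa}\Sigma.
\]
Apply Doob's $L^2$-inequality to the first group of jumps and Markov's inequality to the total variation of the second. This gives
\begin{equation}\label{weak}
\PP_{s,\nu}\Bigl(\sup_v\Bigl\|\int_{(s,v]\times\R\times\R_+}rg\,\dd\tilde N\Bigr\|\ge\lambda\Bigr)\le C\lambda^{-\kappa}\Sigma.
\end{equation}
For $g=p_{t-u}(x-y)$ we have $g^\kappa\le C(t-u)^{-\beta/\alpha}g$. Hence $\Sigma\le Ch^{\alpha-\beta}F_s(x)$, which proves \eqref{point}.

Next let $|I|=h'$. The Sobolev norm given by $\|f\|^2:=\sum_{k\le3}(h')^{2k-1}\int_I|f^{(k)}|^2$ dominates $c\,(h')^k\sup_I|f^{(k)}|$ for $k\le2$. Take $g(u,y):=p_{t-u}(\cdot-y)$ if $(h'/2)^\alpha\le t-u\le(h')^\alpha$, and $g:=0$ otherwise. For these $u$ we have $h^\alpha/2\le(u-s)\vee(h')^\alpha\le h^\alpha$, so \eqref{ker} yields
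\[
\|g(u,y)\|^\kappa\le C(h')^{-\kappa}\int_I\Psi_{h'}(x-y)\,\dd x,\qquad p_{u-s}*\Psi_{h'}\le C\Psi_h.
\]
Thus $\Sigma\le C(h')^{\alpha-\kappa}\int_I\nu*\Psi_h$, and \eqref{max} holds with $\Xi$ in place of $\Theta$. A longer interval is covered by subintervals of length $h'$ with bounded overlap, so the same bound holds whenever $|I|\ge h'$.

To pass to $\Theta$, we use the following rule, valid for $0<\vartheta<1$:
\begin{equation}\label{sum}
\begin{gathered}
\text{if }\ \PP(\xi_i\ge\lambda)\le A(\vartheta^i/\lambda)^\kappa\ \text{ for all }i\ge0,\ \lambda>0,\\
\text{then }\ \PP\Bigl(\sum\nolimits_i\xi_i\ge\lambda\Bigr)\le C_\vartheta A\lambda^{-\kappa}.
\end{gathered}
\end{equation}
It follows from a union bound with thresholds $\lambda(1-\sqrt\vartheta)\vartheta^{i/2}$. As $\ec>0$, we obtain \eqref{max}.

In particular $\Theta(h,\R)<\infty$, so $F_v$ converges uniformly. The limit is the density of $Y_{t-}$, and $Y_{t-}=X_t$ almost surely. By \eqref{point}, the martingale $F_v(x)$ is uniformly integrable.
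\end{proof}

We regard $X_t$ as an element of $C_0(\R)$. Two general principles will be used repeatedly. The first is L\'evy's zero-one law: for $E\in\mathcal F_{t-}$, almost surely $\PP(E\mid\mathcal F_s)\to\mathsf 1_E$ as $s\uparrow t$ along the rationals. For a Borel set $\mathcal A\subseteq C_0(\R)$ it reads
\begin{equation}\label{levy}
\PP_{s,Y_s}(X_t\in\mathcal A)\longrightarrow\mathsf 1\{X_t\in\mathcal A\}\quad\text{a.s.}
\end{equation}
The second concerns a Borel set $Q\subseteq[0,t)\times\R\times\R_+$ whose part before each time $s<t$ has finite mean $\hat N$-measure. By stopping at the $n$th point of $N$ in $Q$, one sees that
\begin{equation}\label{count}
N(Q)=\infty\quad\text{a.s. on }\{\hat N(Q)=\infty\}.
\end{equation}

The next lemma isolates an argument from \cite[Lemmas 4.2 and 4.3]{FMW11}.

\begin{lemma}[\textbf{Local mass}]\label{Lmass}
For $\theta\in(0,1)$ there are constants $R_\theta,c_\theta,C_\theta>0$ with the following property. Suppose that $\nu*p_\rho\le1/\theta$ on $\R$ and $\nu*p_\rho(x)\ge\theta$. Then the restriction $\nu^x$ of $\nu$ to $[x-R_\theta h,x+R_\theta h]$ satisfies
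\[
\nu^x*p_\rho(x)\ge\theta/2\qquad\text{and}\qquad c_\theta h\le\nu^x(\R)\le C_\theta h.
\]
\end{lemma}

\begin{proof}
Since $p_\rho\ge c/h$ on $[-h,h]$, every interval of length $h$ has $\nu$-mass at most $Ch/\theta$. By \eqref{ker}, the set $\{y:|y-x|>Rh\}$ then contributes at most $C\theta^{-1}R^{-\alpha}$ to $\nu*p_\rho(x)$. Choose $R_\theta\ge1$ so that this is at most $\theta/2$. The lower bound for $\nu^x(\R)$ follows from $p_\rho\le C/h$.
\end{proof}

\section{Upper functions: the convergent case of Theorems \ref{T1}(a) and \ref{T2}(a)}\label{S3}

Put $h_j:=2^{-j}$, $s_j:=t-h_j^\alpha$ and $\phi_j:=\phi(h_j)$ for $j\ge j_0$, where $j_0\geq0$ is such that $s_{j_0}\ge0$. For $z\in\R$ let
\[
\Theta_j(z):=\Theta(h_j,[z-h_j,z+h_j]),\qquad L_j(z):=F_{s_j}'(z).
\]
On $[z-h_n,z+h_n]$ we have $|X_t-F_{s_n}|\le\Theta_n(z)$. Taylor's formula for $F_{s_n}$ therefore gives, for all $z$ and $|x-z|\le h_n$,
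\begin{equation}\label{taylor}
\begin{split}
&|X_t(x)-X_t(z)-L_n(z)(x-z)|\\
&\qquad\le2\Theta_n(z)+h_n^2\Bigl(\|F''_{s_{j_0}}\|_\infty+\sum_{j_0\le j<n}h_j^{-2}\Theta_j(z)\Bigr).
\end{split}
\end{equation}
Furthermore,
\begin{equation}\label{slope}
|L_{j+1}(z)-L_j(z)|\le\Theta_j(z)/h_j.
\end{equation}
In this section we assume $\mathcal I_\kappa(\phi)<\infty$, which is equivalent to $\sum_j\phi_j^{-\kappa}<\infty$.

\begin{proof}[Proof of Theorem \ref{T1}(a), convergent case]
We drop the fixed point $z$ from the notation. Estimate \eqref{max} with $s=0$ gives
\begin{equation}\label{tail}
\PP(\Theta_j\ge\lambda h_j^{\eb})\le C\lambda^{-\kappa}.
\end{equation}
By the Borel--Cantelli lemma, $\Theta_j=o(h_j^{\eb}\phi_j)$ almost surely. Since $\eb<2$ and $\phi_j$ is non-decreasing, the right side of \eqref{taylor} is $o(h_n^{\eb}\phi_n)$. For $h_{n+1}<|x-z|\le h_n$ we have $\phi(|x-z|)\ge\phi_n$. It thus suffices to show that
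\begin{equation}\label{goal}
L_n-L=o(h_n^{\eb-1}\phi_n)\quad\text{a.s.},
\end{equation}
where $L:=0$ if $\eb\le1$, and $L:=\lim_nL_n$ if $\eb>1$.

If $\eb<1$, this follows by summing \eqref{slope} over $j<n$.

If $\eb>1$, then \eqref{sum} and \eqref{tail} give
\[
\PP\Bigl(\sum_{j\ge n}\Theta_j/h_j\ge\lambda h_n^{\eb-1}\Bigr)\le C\lambda^{-\kappa}.
\]
Hence $L$ exists, and \eqref{goal} follows from the Borel--Cantelli lemma. The gauge $\log(\ee/h)$ shows that $X_t$ is differentiable at $z$ with derivative $L$.

If $\eb=1$, note that $\xi_j:=(L_{j+1}-L_j)/\phi_j$ are martingale differences. By \eqref{slope} and \eqref{tail},
\[
\sum_j\EE\bigl(\xi_j^2\wedge|\xi_j|\bigr)\le C\sum_j\phi_j^{-\kappa}<\infty.
\]
Split $\xi_j$ according to whether $|\xi_j|\le1$, and center both parts conditionally. The small parts sum to an $L^2$-bounded martingale, and the large parts are absolutely summable. So $\sum_j\xi_j$ converges almost surely, and Kronecker's lemma yields $L_n=o(\phi_n)$.
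\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a), convergent case]
By \eqref{max} with $I=\R$ and the Borel--Cantelli lemma, $\sup_z\Theta_j(z)=o(h_j^{\ec}\phi_j)$. As $\ec<1$, inequality \eqref{slope} gives $\sup_z|L_n(z)|=o(h_n^{\ec-1}\phi_n)$. Now \eqref{taylor} proves the claim, even for $U=\R$.
\end{proof}

\section{Optimality: the divergent case of Theorems \ref{T1}(a) and \ref{T2}(a)}\label{S4}

Write $\Box_hf(y):=2f(y)-f(y+h)-f(y-h)$ and $c_0:=(p_1(0)-p_1(1))/2>0$.

\begin{lemma}[\textbf{Big jumps remain visible}]\label{Lvis}
Let $\mathcal A\subseteq C_0(\R)$ be a Borel set. With probability one the following holds. Suppose that $Y$ has jumps $r_i\delta_{y_i}$ at times $t-l_i^\alpha$, where $l_i\to0$ and $r_i/l_i^{1+\eb}\to\infty$. Suppose also that, for all large $i$,
\[
\mathcal A\supseteq\bigl\{f:|\Box_{l_i}f(y_i)|>c_0r_i/l_i\bigr\}.
\]
Then $X_t\in\mathcal A$.
\end{lemma}

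\begin{proof}
The c\`adl\`ag function $s\mapsto\Box_{l_i}F_s(y_i)$ jumps by $4c_0r_i/l_i$ at time $t-l_i^\alpha$. So just before or just after this time there is a rational $s$ with $0<t-s\le2l_i^\alpha$ and $|\Box_{l_i}F_s(y_i)|>\frac32c_0r_i/l_i$. Apply \eqref{point} with $\nu=Y_s$ at the points $y_i$ and $y_i\pm l_i$. This gives
\[
\PP_{s,Y_s}(X_t\notin\mathcal A)\le C\,\bigl(l_i^{1+\eb}/r_i\bigr)^\kappa\|F_s\|_\infty.
\]
The right side tends to $0$ as $i\to\infty$, and \eqref{levy} completes the proof.
\end{proof}

For the rest of this section assume $\mathcal I_\kappa(\phi)=\infty$.

\begin{proof}[Proof of Theorem \ref{T1}(a), divergent case]
We may take $z=0$. Fix a rational $\theta\in(0,1)$ and work on the event $\{X_t(0)>\theta,\ \|X_t\|_\infty<1/\theta\}$. Put $J_h:=[2h,(2R_\theta+2)h]$. Since $F_s\to X_t$ uniformly, Lemma \ref{Lmass} shows that $Y_s(J_h)\ge c_\theta h$ for all $s$ close to $t$. For each $n$, the set
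\[
\bigl\{(s,y,r):\ h\le1,\ y\in J_h,\ r\ge nh^{1+\eb}\phi(h)\bigr\}
\]
therefore has $\hat N$-measure at least
\[
c\int_{0+}h\cdot h^{-1-\alpha}\phi(h)^{-\kappa}\,\dd\rho=c\,\alpha\int_{0+}\frac{\dd h}{h\,\phi(h)^\kappa}=\infty.
\]
By \eqref{count}, there are jumps as in Lemma \ref{Lvis} with $y_i\in J_{l_i}$ and $r_i/(l_i^{1+\eb}\phi(l_i))\to\infty$. Hence, for every $n$, the density $X_t$ belongs to the open set
\[
\bigl\{f:\ |\Box_hf(y)|>nh^{\eb}\phi(h)\text{ for some }h<1/n\text{ and }y\in J_h\bigr\}.
\]
Suppose that $X_t(x)-P(x)=O(|x|^{\eb}\phi(|x|))$ for some polynomial $P$. For $y\in J_h$ the points $y,y\pm h$ lie in $[h,(2R_\theta+3)h]$, where $\phi\le\phi(h)$. Also $\Box_hP(y)=O(h^2)$. Thus $\Box_hX_t(y)=O(h^{\eb}\phi(h))$ uniformly in $y\in J_h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a), divergent case]
Let $J$ be an open interval with rational endpoints. On $\{X_t(J)>0\}$ we have $\liminf_{s\uparrow t}Y_s(J)>0$. So, for each $n$, the jumps with $y\in J$ and $r\ge nh^{1+\ec}\phi(h)$ have total compensator at least $c\int_{0+}h^{-\alpha}\phi(h)^{-\kappa}\dd\rho=\infty$. As above, \eqref{count} and Lemma \ref{Lvis} give
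\[
\limsup_{h\downarrow0}\ \sup_{y\in J}\frac{|\Box_hX_t(y)|}{h^{\ec}\phi(h)}=\infty.
\]
A second difference is a sum of two increments of length $h$. Moreover, every open $U$ with $X_t(U)>0$ contains the closure of some such $J$ with $X_t(J)>0$. The claim follows.
\end{proof}

\section{Behavior at a given zero: proof of Theorem \ref{T1}(b),(c)}\label{S5}

Take $z=0$ and put
\[
q:=\frac1\beta-\frac1\alpha,\qquad\sigma:=\frac1\beta-1,\qquad G_s(x):=\rho^{-q}F_s(x).
\]
Then $q=\sigma\eta_0$, and $\beta>\beta^*$ is equivalent to $\sigma<1/\alpha$. We normalize $\phi(1)=1$, and set $\psi:=\phi^{-1/\eta_0}$ on $(0,1]$ and $\psi:=1$ on $(1,\infty)$. Thus $\psi$ is non-decreasing, $\psi\le1$, and $\mathcal I_{1/\eta_0}(\phi)=\int_0^1\psi(x)\,\dd x/x$. Since $h^{\kappa\eb}=\rho^{q\beta}$, estimate \eqref{point} gives
\begin{equation}\label{scaled}
\PP_{s,\nu}\bigl(|\rho^{-q}X_t(x)-G_s(x)|\ge\lambda\bigr)\le C\lambda^{-\kappa}G_s(x).
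\end{equation}

\begin{lemma}[\textbf{Little mass near a zero}]\label{Lzero}
We have $\PP_{s,\nu}(X_t(0)>0)\ge c\,(G_s(0)\wedge1)$. Consequently, almost surely on $\{X_t(0)=0\}$, $G_s(0)\to0$ as $s\uparrow t$ along the rationals.
\end{lemma}

\begin{proof}
The variable $\xi:=\rho^{-q}X_t(0)$ has mean $G:=G_s(0)$. By \eqref{scaled} there is a constant $K$ with $\EE_{s,\nu}(\xi-G-K)^+\le G/2$. Hence
\[
(G+K)\,\PP_{s,\nu}(\xi>0)\ge\EE_{s,\nu}\bigl[\xi\wedge(G+K)\bigr]\ge G/2.
\]
The second claim follows from \eqref{levy}.
\end{proof}

We first treat the lower bounds. The following lemma is a quantitative version of the instantaneous propagation of mass for $\alpha<2$; compare \cite{Hu20} and the references there.

\begin{lemma}[\textbf{Immigration produces big jumps}]\label{Limm}
Let $\alpha<2$ and $\rho_j:=2^{-j}$. Let $\mathcal J$ be a set of positive integers, and let $x_j\in[\rho_j^{1/\alpha},1]$, $j\in\mathcal J$, satisfy $\sum_{j\in\mathcal J}\rho_j^{-\sigma}x_j=\infty$. Put $Q_j:=[\rho_j,2\rho_j]\times[x_j,2x_j]$. Almost surely on $\{X_t\ne0\}$, for each $n$ there are infinitely many $j\in\mathcal J$ such that $Y$ has a jump $r\delta_y$ at a time $s$ with $(t-s,y)\in Q_j$ and $r\ge n\rho_j^{1/\beta}$.
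\end{lemma}

\begin{proof}
We may assume $2\rho_j\le t$ for all $j\in\mathcal J$. Take a smooth non-zero $\zeta\ge0$ supported in $[1,2]$, and define
\[
f_\rho(y):=\sum_{j\in\mathcal J}\rho_j^{-1/\beta}\zeta(\rho/\rho_j)\,\zeta(y/x_j).
\]
On $Q_j$ we have $|\mathcal Lf|\le C\rho_j^{-1-1/\beta}$, because $x_j^\alpha\ge\rho_j$. If $\rho\in[\rho_j,2\rho_j]$ and $y\notin[x_j,2x_j]$, then
\[
\mathcal Lf=-\Delta_\alpha f=-c\int\frac{f_\rho(x)\,\dd x}{|x-y|^{1+\alpha}}\le-c\,\rho_j^{-1/\beta}x_j\,\zeta(\rho/\rho_j)\Psi(y).
\]
Thus $\mathcal Lf\le g^+-g^-$, where
\[
g^+:=C\sum_{j\in\mathcal J}\rho_j^{-1-1/\beta}\mathsf 1_{Q_j},\qquad
g^-_\rho(y):=c\sum_{j\in\mathcal J}\rho_j^{-1/\beta}x_j\,\zeta(\rho/\rho_j)\Psi(y).
\]
For fixed $n$, the total compensator of the jumps in the statement is comparable to $V:=\int_0^t\la Y_s,g^+_{t-s}\ra\,\dd s$. By \eqref{count}, it suffices to show that $X_t=0$ almost surely on $\{V<\infty\}$.

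Use \eqref{ito} to write $\mathcal E=M+A^+-A^-$. Here $M$ is a martingale, and the increasing processes $A^\pm$ come from the positive and negative parts of $\mathcal Lf$. Note that $A^+\le V$. Stopped when $A^+$ reaches a given level, $M$ is bounded below and hence converges. So on $\{V<\infty\}$ all of $M$, $A^\pm$ and $\mathcal E$ have finite limits as $s\uparrow t$. In particular,
\[
\int_0^t\mathcal E_s\la Y_s,g^-_{t-s}\ra\,\dd s\le V+A^-_{t-}<\infty.
\]
The limit of $\mathcal E$ is $1$, since $\mathcal E_{t-\rho_j}=1$ for all $j\in\mathcal J$. Also $\la Y_s,\Psi\ra\to\la X_t,\Psi\ra$. As $\sum_{j\in\mathcal J}\rho_j^{-\sigma}x_j=\infty$, the last integral can be finite only if $X_t=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b), lower bounds]
If $\beta\le\beta^*$, then Lemma \ref{Limm} applies with $x_j=\rho_j^{1/\alpha}$. At rational times just after the resulting jumps we have $G_s(0)\ge cn$. By Lemma \ref{Lzero}, $X_t(0)>0$ almost surely on $\{X_t\ne0\}$.

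Now let $\beta>\beta^*$ and $\mathcal I_{1/\eta_0}(\phi)=\infty$. Take $x_j:=\rho_j^\sigma\psi(\rho_j)$ and $\mathcal J:=\{j\ge1:x_j\ge\rho_j^{1/\alpha}\}$. The series $\sum_j\rho_j^{-\sigma}x_j$ diverges, and the indices outside $\mathcal J$ contribute at most $\sum_j\rho_j^{1/\alpha-\sigma}<\infty$. So Lemma \ref{Limm} applies again. On $\{X_t\ne0\}$ it yields rational times $s\uparrow t$, indices $j\in\mathcal J$ with $\rho_j\le2\rho$, and points $y\in[x_j,2x_j]$, along which $G_s(y)\to\infty$. By \eqref{scaled}, along this sequence
\[
\PP_{s,Y_s}\bigl(X_t(y)\ge\tfrac12\rho^qG_s(y)\bigr)\ge1-CG_s(y)^{-\beta}\to1.
\]
Since $y\ge\rho_j$, we have
\[
y^{\eta_0}\phi(y)=(y/\psi(y))^{\eta_0}\le(2\rho_j^\sigma)^{\eta_0}\le C\rho^q.
\]
It remains to apply \eqref{levy} to the sets $\{f:f(y)>ny^{\eta_0}\phi(y)\text{ for some }0<y<1/n\}$.
\end{proof}

We turn to the upper bound. Assume $\alpha<2$, $\beta>\beta^*$ and $\mathcal I_{1/\eta_0}(\phi)<\infty$. Put $\gamma:=\beta^*/\beta<1$, so that $\gamma+\gamma/\alpha=1/\beta$. By averaging $\psi$ smoothly over dilations, we find a non-decreasing $C^1$-function $\ell$ on $(0,t]$ with
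\[
\ell(\rho)\ge\psi(\rho^\sigma)+\rho^{1-\gamma}\qquad\text{and}\qquad\int_0^t\ell(\rho)\,\frac{\dd\rho}\rho<\infty.
\]
Set $R=R(\rho):=\rho^\sigma\ell(\rho)$, and note that $R\ge\rho^{\gamma/\alpha}$. Fix an integer $k\ge1/(1-\beta)$, and put $\chi(y):=(1+y^{2k})^{-1}$ and
\[
W_\rho(y):=\frac1{\rho^{1/\beta}+|y|^{1+\alpha}}+\rho^{-1/\beta}\chi(y/R).
\]
Let $\Omega_*$ be the event that, in a left neighborhood of $t$, the function $s\mapsto\la Y_s,W_{t-s}\ra$ is bounded and $s\mapsto\la Y_s,W_{t-s}^\kappa\ra$ is integrable.

\begin{lemma}[\textbf{A supersolution estimate}]\label{Lsuper}
We have $\PP_{s,\nu}(\Omega_*)\ge\exp(-CG_s(0))$. The events $\Omega_*$ and $\{X_t(0)=0\}$ agree up to a null set.
\end{lemma}

\begin{proof}
For constants $B,K\ge1$ and a small $\varepsilon>0$, define the functions of $\rho$
\begin{gather*}
g:=\varepsilon\Bigl(1+\int_0^\rho\ell(u)\frac{\dd u}u\Bigr)+B\rho^{1-\gamma},\qquad m:=g^{1+1/\alpha},\\
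R_1:=(g\rho^\gamma)^{1/\alpha},\qquad R_2:=R_1+\varepsilon^2R.
\end{gather*}
Then $R_1^{1+\alpha}=m\rho^{1/\beta}$ and $R_2^\alpha\ge R_1^\alpha\ge\rho$. Let $w:=w_1+w_2$, where
\[
w_1:=K\rho^{-1/\beta}\Psi(y/R_1)=\frac{K}{\rho^{1/\beta}+|y|^{1+\alpha}/m},\qquad
w_2:=K\rho^{-1/\beta}\chi(y/R_2).
\]
We claim that $B$ and $K$ can be chosen such that, for all small $\varepsilon$,
\begin{equation}\label{super}
\mathcal Lw\ge c\,w^\kappa.
\end{equation}

The function $R_2/\rho^\sigma$ is non-decreasing, and $2k\sigma\ge1/\beta$. Hence $\rho^{1/\beta}R_2^{-2k}$ is non-increasing. Differentiating, we get
\[
\frac{\partial_\rho w_1}{w_1}=-\frac{\Psi(y/R_1)}{\beta\rho}+\bigl(1-\Psi(y/R_1)\bigr)\frac{m'}m,\qquad
\frac{\partial_\rho w_2}{w_2}\ge-\frac{\chi(y/R_2)}{\beta\rho}.
\]
Since $\Psi\le\Psi^\beta$ and $\chi\le\chi^\beta$, it follows that
\begin{equation}\label{Lw}
\mathcal Lw\ge\bigl(1-\Psi(y/R_1)\bigr)\frac{m'}m\,w_1-|\Delta_\alpha w|+\bigl(b_\rho-\beta^{-1}K^{-\beta}\bigr)w^\kappa.
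\end{equation}
The functions $\Psi$, $\chi$ and their second derivatives are bounded by $C\Psi$. Split the integral defining $\Delta_\alpha$ at jump size one, and use $\Psi*\Psi\le C\Psi$. This gives $|\Delta_\alpha\Psi|\vee|\Delta_\alpha\chi|\le C_0\Psi$ for some constant $C_0$. By scaling,
\begin{equation}\label{Dw}
|\Delta_\alpha w|\le C_0\sum_{i=1}^2\frac{K\rho^{-1/\beta}R_i}{R_i^{1+\alpha}+|y|^{1+\alpha}}
\le2C_0\min\Bigl\{\rho^{-1/\beta}R_2\,\frac{w_1}m,\ K\rho^{-1-1/\beta}\Bigr\}.
\end{equation}
Choose $B$ with $B(1-\gamma)\ge4C_0$, and let $\varepsilon$ be so small that $\varepsilon^{1+1/\alpha}\ge4C_0\varepsilon^2$. Then
\[
m'\ge g^{1/\alpha}g'\ge\rho^{-1/\beta}\bigl(\varepsilon^{1+1/\alpha}R+B(1-\gamma)R_1\bigr)\ge4C_0\,\rho^{-1/\beta}R_2.
\]
For $|y|\ge R_1$ we have $\Psi(y/R_1)\le\frac12$, so the first term on the right of \eqref{Lw} dominates $|\Delta_\alpha w|$. For $|y|<R_1$ we have $w\ge\frac12K\rho^{-1/\beta}$, so \eqref{Dw} gives $|\Delta_\alpha w|\le8C_0K^{-\beta}w^\kappa$. Taking $K$ large proves \eqref{super}.

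By \eqref{ito} and \eqref{super}, the process $\mathcal E$ associated with $w$ is a bounded submartingale. It has a limit $\mathcal E_{t-}$, and its increasing part is finite almost surely. For fixed $\varepsilon$, the function $g$ lies between two positive constants, and hence so does $w/W$. Therefore $\Omega_*$ occurs almost surely on $\{\mathcal E_{t-}>0\}$, and
\[
\PP_{s,\nu}(\Omega_*)\ge\EE_{s,\nu}\mathcal E_{t-}\ge\exp\bigl(-\la\nu,w(\rho,\cdot)\ra\bigr).
\]
As $\varepsilon\downarrow0$, the function $w(\rho,\cdot)$ converges boundedly to
\[
K\rho^{-1/\beta}(\Psi+\chi)\bigl(y/(B\rho)^{1/\alpha}\bigr)\le C\rho^{-q}p_\rho(y).
\]
This proves the first claim. By Lemma \ref{Lzero} and L\'evy's zero-one law, $\Omega_*$ then occurs almost surely on $\{X_t(0)=0\}$. Conversely, $p_\rho\le C\rho^qW_\rho$ because $q<1$. Hence $F_s(0)\to0$ on $\Omega_*$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{T1}(b)]
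For $\rho\le t\wedge1$ we have $R\ge h$. Define
\[
T(\rho):=\rho^{-1/\beta}\int_{-R}^RY_s*\Psi_h(x)\,\dd x.
\]
By \eqref{ker} and by \eqref{max} with $h'=h$, for every $\delta>0$,
\begin{equation}\label{Tb}
\sup_{[-R,R]}F_s\le C\rho^qT(\rho),\qquad
\PP\Bigl(\sup_{[-R,R]}|X_t-F_s|>\delta\rho^q\Bigm|\mathcal F_s\Bigr)\le C\delta^{-\kappa}T(\rho).
\end{equation}
On the other hand,
\begin{align*}
T(\rho)&\le C\rho^{-1/\beta}Y_s([-2R,2R])+C\rho^{-\sigma}R\int_{|y|>2R}|y|^{-1-\alpha}\,Y_s(\dd y)\\
&\le C\rho\,\la Y_s,W_\rho^\kappa\ra+C\ell(\rho)\,\la Y_s,W_\rho\ra.
\end{align*}
So $\int_{0+}T(\rho)\,\dd\rho/\rho<\infty$ on $\Omega_*$. By Fubini's theorem, there is a deterministic $u\in[1,2]$ such that $T_j:=T(u2^{-j})$ is summable almost surely on $\Omega_*$. Let $E_j$ be the event in \eqref{Tb} for $\rho=u2^{-j}$. Then, for every $n$,
\[
\EE\sum_j\mathsf 1_{E_j}\mathsf 1\Bigl\{\sum_{i\le j}T_i\le n\Bigr\}
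\le C\delta^{-\kappa}\,\EE\sum_jT_j\,\mathsf 1\Bigl\{\sum_{i\le j}T_i\le n\Bigr\}\le C\delta^{-\kappa}n.
\]
Hence only finitely many $E_j$ occur on $\Omega_*$. Since $T_j\to0$ and $R$ is monotone, we obtain
\begin{equation}\label{small}
\sup_{|x|\le R(\rho)}X_t(x)=o(\rho^q)\quad\text{as }\rho\downarrow0,\quad\text{a.s. on }\{X_t(0)=0\}.
\end{equation}

Given $\delta>0$, choose $\rho_\delta>0$ such that the left side of \eqref{small} is at most $\delta\rho^q$ for $\rho\le\rho_\delta$. For small $x\ne0$ define $\rho$ by $\rho^\sigma=|x|/\psi(|x|)$. Then $\rho^q=|x|^{\eta_0}\phi(|x|)$ and $\rho^\sigma\ge|x|$. If $\rho\le\rho_\delta$, we have $R(\rho)\ge\rho^\sigma\psi(\rho^\sigma)\ge|x|$, and so $X_t(x)\le\delta\rho^q$. If $\rho>\rho_\delta$, the same bound holds for small $x$ because $X_t(x)\to0$. This proves the convergent case of the test.

It remains to show that $\PP(X_t(0)=0,\ X_t\ne0)>0$ for $\beta>\beta^*$. Take $s=t/2$. We have $\PP_{s,\nu}(X_t=0)=\ee^{-\bar v\nu(\R)}$ with a constant $\bar v\in(0,\infty)$. Lemma \ref{Lsuper}, applied with any gauge for which the integral converges, gives $\PP_{s,\nu}(X_t(0)=0)\ge\ee^{-C\la\nu,\Psi\ra}$. The latter is the larger number if $\nu\ne0$ is carried by $\{y:C\Psi(y)<\bar v\}$. With positive probability $Y_s$ charges this set. The mass outside it evolves independently and dies out by time $t$ with positive probability. The Markov property finishes the proof.
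\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
Let $\alpha=2$. Let $u$ be the increasing limit, as $\lambda\uparrow\infty$, of the solutions of $\mathcal Lu=0$ with initial value $\lambda\delta_0$. The log-Laplace formula for the density (cf.\ \cite{Fl88}) gives
\[
\PP_{s,\nu}(X_t(0)=0)=\ee^{-\la\nu,u_\rho\ra}.
\]
By comparison with the spatially constant solution, all log-Laplace functions are at most $C\rho^{-1/\beta}$. Hence $u$ is a classical solution for $\rho>0$, and it is even in $y$. Lemma \ref{Lzero} with $\nu=\rho^{1/\beta}\delta_0$ gives $u_\rho(0)\ge c\rho^{-1/\beta}$.

Let $g\ge0$ be smooth and positive exactly on $(-\varepsilon,\varepsilon)$, and let $v$ solve $\mathcal Lv=0$ with $v_0=\lambda g$. Then $v_\rho\le C_1u_\rho(0)$ with a constant $C_1\ge1$ independent of $\lambda$ and $\varepsilon$. On $\{y\ge\varepsilon\}$ consider
\[
w:=v_\rho(y)-C_1u_\rho(y-\varepsilon).
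\]
It is non-positive at $y=\varepsilon$. It is also bounded by $\lambda g*p_\rho$, which tends to $0$ uniformly on this set as $\rho\downarrow0$ or $y\to\infty$. So a positive supremum of $w$ would be attained at a point with $\rho>0$ and $y>\varepsilon$. There $0\le\partial_\rho w-\Delta w=-b_\rho(v^\kappa-C_1u^\kappa)<0$, which is impossible. By symmetry,
\[
v_\rho(y)\le C_1u_\rho\bigl((|y|-\varepsilon)^+\bigr),\qquad y\in\R.
\]
Letting first $\lambda\uparrow\infty$ and then $\varepsilon\downarrow0$, we obtain
\[
\PP_{s,\nu}(X_t\text{ vanishes near }0)\ge\PP_{s,\nu}(X_t(0)=0)^{C_1}.
\]
Now apply \eqref{levy} to both sides.
\end{proof}

\section{Multifractal spectrum: proof of Theorem \ref{T2}(b)}\label{S6}

We keep the notation $h_j$, $s_j$, $\Theta_j$, $L_j$ of Section \ref{S3}. The upper bound for the dimension is due to Mytnik and Wachtel \cite[Proposition 3.1]{MW15}. It follows quickly from our estimates.

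\begin{lemma}[\textbf{Upper bound for the dimension}]\label{Lup}
Almost surely, $H\ge\ec$ everywhere, and $\dim\{H\le\eta\}\le D(\eta)$ for all $\eta\in[\ec,\eb]$.
\end{lemma}

\begin{proof}
The first claim follows from Theorem \ref{T2}(a). Fix a rational $\eta\in(\ec,\eb)\setminus\{1\}$. Call a dyadic interval $I$ of length $h_j$ bad if $\Theta(h_j,3I)\ge h_j^\eta$, where $3I$ is the concentric interval of triple length. By \eqref{max}, the expected number of bad intervals of length $h_j$ is at most $Ch_j^{-D(\eta)}$. So the points lying in infinitely many bad intervals form a set of dimension at most $D(\eta)$.

Every other point $z$ satisfies $\Theta_j(z)=O(h_j^\eta)$. By \eqref{slope}, $L_n(z)=L+O(h_n^{\eta-1})$ for some number $L$, and then $H(z)\ge\eta$ by \eqref{taylor}. Hence $\dim\{H<\eta\}\le D(\eta)$. Approximating a real $\eta$ from above completes the proof.
\end{proof}

The lower bound rests on the following estimate. Its proof uses the branching property and a Bernoulli decomposition, a device familiar from the Kolmogorov--Rogozin concentration inequality.

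\begin{lemma}[\textbf{Anti-concentration of second differences}]\label{Lanti}
For $\theta\in(0,1)$ there are constants $\Lambda,\lambda_*,h_*,c_*>0$ with the following property. Let $h\le h_*$ and $\lambda\ge\lambda_*$. Suppose that $\nu*p_\rho\le1/\theta$ on $\R$, and that $\nu*p_\rho\ge\theta$ on a compact interval $I$. Then
\[
\PP_{s,\nu}\Bigl(\max_{y\in I}|\Box_{\Lambda h}X_t(y)|\le\lambda h^{\eb}\Bigr)\le\exp\bigl(-c_*\lambda^{-\kappa}|I|/h\bigr).
\]
\end{lemma}

\begin{proof}
Put $A:=\lambda h^{\eb}$. Constants in this proof may depend on $\theta$, but not on $\Lambda$. For $x\in I$ let $\nu^x$ be as in Lemma \ref{Lmass}. Let $f^x:=X_t-\nu^x*p_\rho$ be the centered density under $\PP_{s,\nu^x}$. Probabilities in Steps 1 and 2 refer to this law.

\emph{Step 1: the value at $x$.} We show that, for large $\lambda_*$ and small $h_*$,
\begin{equation}\label{two}
\PP(|f^x(x)|\le A)\ge\tfrac12,\qquad\PP(|f^x(x)|>4A)\ge c_1\lambda^{-\kappa}.
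\end{equation}
Let $M_v:=F_v(x)-F_s(x)$, so that $M_t=f^x(x)$. By \eqref{point} and Doob's inequality, the event
\[
\Omega_1:=\Bigl\{\sup_v|M_v|\le A\wedge\tfrac\theta4,\ \ \sup_vY_v(\R)\le4\nu^x(\R)\Bigr\}
\]
has probability at least $\frac34-C\lambda^{-\kappa}-Ch^{\kappa\eb}\ge\frac12$. This gives the first bound in \eqref{two}.

On $\Omega_1$, H\"older's inequality yields
\[
\la Y_v,p_{t-v}(x-\cdot)^\kappa\ra\ge F_v(x)^\kappa\,Y_v(\R)^{-\beta}\ge ch^{-\beta},\qquad s\le v<t.
\]
Let $\tau_1$ be the time of the first jump of $M$ exceeding $16A$. There is no such jump on $\Omega_1$. By \eqref{comp} and optional stopping,
\[
\PP(\tau_1<t)\ge cA^{-\kappa}\,\EE\int_s^{\tau_1\wedge t}\la Y_v,p_{t-v}(x-\cdot)^\kappa\ra\,\dd v\ge cA^{-\kappa}h^{\alpha-\beta}=c\lambda^{-\kappa}.
\]
The stopping time $\tau:=\inf\{v:|M_v|>8A\}$ satisfies $\tau\le\tau_1$. On $\{\tau<t\}$, the strong Markov property and \eqref{point} give
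\begin{align*}
\PP\bigl(|M_t-M_\tau|\ge\tfrac12|M_\tau|\bigm|\mathcal F_\tau\bigr)
&\le Ch^{\kappa\eb}|M_\tau|^{-\kappa}\bigl(\theta^{-1}+|M_\tau|\bigr)\\
&\le C\lambda^{-\kappa}+C\lambda^{-\beta}h^{\eb}\le\tfrac12.
\end{align*}
The second bound in \eqref{two} follows.

\emph{Step 2: the values away from $x$.} Let $\Lambda\ge2R_\theta$ and $V^x:=\sum_{i\ne0}|f^x(x+i\Lambda h)|$. By \eqref{ker} and Lemma \ref{Lmass},
\[
\nu^x*p_\rho(x+i\Lambda h)\le C(\Lambda|i|)^{-1-\alpha},\qquad i\ne0.
\]
Pick $\omega\in(1,\alpha/\kappa)$, and apply \eqref{point} with thresholds $cA|i|^{-\omega}$ which add up to $A$. We get
\[
\PP(V^x>A)\le C\lambda^{-\kappa}\Lambda^{-1-\alpha}\sum_{i\ne0}|i|^{\omega\kappa-1-\alpha}\le\pi:=\tfrac12c_1\lambda^{-\kappa},
\]
once $\Lambda$ is fixed large enough. Note that $\pi\le\frac14$ by \eqref{two}. So the two disjoint events
\[
\{|f^x(x)|>4A,\ V^x\le A\}\qquad\text{and}\qquad\{|f^x(x)|\le A,\ V^x\le A\}
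\]
both have probability at least $\pi$. Let $Q^+_x$ and $Q^-_x$ be the laws of $f^x$ conditioned on them. Then the law of $f^x$ equals $\pi Q_x^++\pi Q_x^-+(1-2\pi)Q_x^0$ for some probability law $Q_x^0$.

\emph{Step 3: coin tossing.} Choose a set $\Gamma\subset I$ of at least $|I|/(2\Lambda h)$ points with spacing $2\Lambda h$. The measures $\nu^x$, $x\in\Gamma$, have disjoint supports. By the branching property, under $\PP_{s,\nu}$ the density $X_t$ is distributed as $g+\sum_{x\in\Gamma}f^x$, with a random function $g$ and all terms independent.

Generate the $f^x$ as follows. Each $x\in\Gamma$ is declared active with probability $2\pi$, independently. For inactive $x$, sample $f^x$ from $Q_x^0$. For active $x$, sample $f^{x,\pm}$ from $Q_x^\pm$, and let a fair coin choose one of the two. Condition on everything except the coins. We claim that at most one outcome of the coins gives $\max_\Gamma|\Box_{\Lambda h}X_t|\le A$.

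Indeed, let two outcomes differ exactly on $S\ne\emptyset$. Consider the difference of the two resulting functions on the lattice $\Gamma+\Lambda h\mathsf Z$. It can be written as $e_1+e_2$, where $e_1$ is supported on $S$, $|e_1|>3A$ on $S$, and $\|e_2\|_{\ell^1}\le2A|S|$. Each lattice point has total weight at most $2$ in the second differences centered in $\Gamma$. Therefore
\[
\sum_{x\in S}|\Box_{\Lambda h}(e_1+e_2)(x)|>6A|S|-4A|S|=2A|S|.
\]
So at some point of $\Gamma$ the two second differences differ by more than $2A$, which proves the claim.

If $n$ denotes the number of active points, the probability in the lemma is thus at most $\EE\,2^{-n}=(1-\pi)^{|\Gamma|}$. We may take $c_*=c_1/(4\Lambda)$.
\end{proof}

We conclude by an approximation argument in the spirit of Jaffard \cite{Ja99} and Durand \cite{Du09}. Write $\mathcal H^D$ for the $D$-dimensional Hausdorff measure and $B_r(y):=(y-r,y+r)$. We use the \emph{mass transference principle} of Beresnevich and Velani \cite[Theorem 2]{BV06} in the following form. Let $0<D<1$ and $r_i\to0$. If almost every point of an interval $J$ lies in infinitely many of the balls $B_{r_i^D}(y_i)$, then
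\begin{equation}\label{mtp}
\mathcal H^D\Bigl(J\cap\limsup_iB_{r_i}(y_i)\Bigr)=\infty.
\end{equation}
(The hypothesis in \cite{BV06} is made on all of $\R$. Our case reduces to it by adding balls centered outside $J$.)

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Fix a rational $\theta\in(0,1)$ and a non-degenerate compact interval $J$ with rational endpoints. We work on the event
\[
\bigl\{\min\nolimits_JX_t>\theta,\ \|X_t\|_\infty<1/\theta\bigr\}.
\]
On it, $Y_{s_j}$ satisfies the hypotheses of Lemma \ref{Lanti} on $J$ for all large $j$.

Take rationals $\eta'\in(\ec,\eb)$ and $\delta\in(0,D(\eta'))$. Apply Lemma \ref{Lanti} at time $s_j$, with $\lambda=h_j^{\eta'-\eb}$, to the cells contained in $J$ of a grid of mesh $h_j^\delta/2$. The probability that the hypotheses hold and that $|\Box_{\Lambda h_j}X_t|\le h_j^{\eta'}$ throughout some cell is at most
\[
Ch_j^{-\delta}\exp\bigl(-ch_j^{\delta-D(\eta')}\bigr).
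\]
This is summable in $j$. So almost surely on our event, for all such $\eta',\delta$ and all large $j$,
\begin{equation}\label{dense}
\begin{gathered}
\text{every subinterval of $J$ of length $h_j^\delta$ contains}\\
\text{a point $y$ with }|\Box_{\Lambda h_j}X_t(y)|>h_j^{\eta'}.
\end{gathered}
\end{equation}
The rest of the argument is deterministic, so the exceptional set does not depend on $\eta$. We use the elementary fact that, for $0<\eta''<H(x)\wedge2$,
\begin{equation}\label{box}
\Box_lX_t(y)=O\bigl((|y-x|+l)^{\eta''}\bigr)\quad\text{as }y\to x,\ l\downarrow0.
\end{equation}

For every $x\in J$, \eqref{dense} and \eqref{box} give $H(x)\wedge2\le\eta'/\delta$. Letting $\eta'\uparrow\eb$ and $\delta\uparrow1$, we obtain $H\le\eb$ on $J$. By Lemma \ref{Lup}, the set $\{H<\eb\}$ is Lebesgue null. Hence $H=\eb$ almost everywhere on $J$.

Now let $\eta\in[\ec,\eb)$ be arbitrary, and put $D:=D(\eta)$. For every rational $\eta'\in(\eta,\eb)$, property \eqref{dense} holds with some $\delta>D$. By a diagonal choice, there are $\eta_j\to\eta$ and finite sets $\Gamma_j\subset J$ such that, for large $j$,
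\[
|\Box_{\Lambda h_j}X_t|>h_j^{\eta_j}\ \text{ on }\Gamma_j,\qquad
\sup_{x\in J}\operatorname{dist}(x,\Gamma_j)=o(h_j^D).
\]
By \eqref{box}, we have $H\le\eta$ on the set
\[
E:=J\cap\limsup_j\bigcup_{y\in\Gamma_j}B_{h_j}(y).
\]
If $D>0$, then $\mathcal H^D(E)=\infty$ by \eqref{mtp}. If $D=0$, then $E$ is dense in $J$ by Baire's theorem, and again $\mathcal H^D(E)=\infty$. By Lemma \ref{Lup}, the set $\{H<\eta\}$ is empty if $D=0$, and is otherwise a countable union of sets of dimension less than $D$. Therefore
\[
\mathcal H^D\{x\in J:H(x)=\eta\}=\infty.
\]
The matching upper bound for the dimension is contained in Lemma \ref{Lup}.

Finally, there are only countably many pairs $(\theta,J)$. Every neighborhood of a point $x$ with $X_t(x)>0$ contains an interval $J\ni x$ for which our event occurs with some $\theta$. This completes the proof.
\end{proof}

\end{document}
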